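\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\DomEnum}{\textsc{Dom-Enum}}
\newcommand{\TransEnum}{\textsc{Trans-Enum}}
\DeclareMathOperator{\poly}{poly}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Enumerating minimal dominating sets\\ in graphs excluding a co-bipartite graph}
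\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Defrain, Heinrich, Pilipczuk, and Raymond enumerate the minimal dominating sets of $(K_t+K_2)$-free graphs in output-polynomial time.
We obtain incremental polynomial time in $H$-free graphs for every co-bipartite graph $H$ that becomes a forest once a clique is deleted.
The same algorithm handles every $\chi$-bounded hereditary class that misses a co-bipartite graph.
This settles their questions on $C_4$-free graphs, $(K_t-e)$-free graphs, and comparability graphs.
For the variant where only a prescribed set has to be dominated, we classify all hereditary classes.
\end{abstract}

\section{Introduction}\label{sec:intro}

An enumeration algorithm has to list all the solutions of a problem, and there may be exponentially many of them.
Its running time is therefore compared to the amount of output.
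The algorithm is \emph{output-polynomial} if its total time is polynomial in the size of the input and the number of solutions.
It is \emph{incremental polynomial}, which is stronger, if the wait for the next solution is polynomial in the size of the input and the number of solutions found so far.

We study \DomEnum{}, the problem of listing the inclusion-wise minimal dominating sets of a graph.
It is a special case of \TransEnum{}, which asks for the minimal transversals of a hypergraph and can be solved in output quasi-polynomial time~\cite{FK96}.
Kant\'e, Limouzy, Mary, and Nourine~\cite{KLMN14} showed that \DomEnum{} in co-bipartite graphs is already as hard as \TransEnum{}.
Forbidding an induced subgraph $H$ can thus only help when $H$ is co-bipartite.

Bonamy, Defrain, Heinrich, Pilipczuk, and Raymond~\cite{BDHPR20} gave output-polynomial algorithms when $H$ is $K_t+K_2$, the paw, or the diamond.
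Their open cases include $C_4$, $K_t-e$, cliques minus two incident edges, $K_p+K_q$, and the class of comparability graphs.
Comparability graphs were later handled for posets of bounded dimension~\cite{BDMN20}.
Mary~\cite{Mar24} then solved \TransEnum{} in incremental polynomial time for hypergraphs of bounded VC-dimension.
That theorem does not apply directly to the classes just listed: each contains all bipartite graphs or all split graphs, so its closed neighborhoods have unbounded VC-dimension.

Call a graph $H$ \emph{tame} if it is co-bipartite and has a clique $C$ such that $H-C$ is a forest.
We prove the following.

\begin{theorem}\label{thm:main}
For every tame graph $H$, the minimal dominating sets of $H$-free graphs can be enumerated in incremental polynomial time.
For $H=K_t+K_2$, the wait after $\ell$ outputs on an $n$-vertex graph is $(n+\ell)^{O(t)}$.
\end{theorem}

The graphs $K_t+K_2$, the paw, and the diamond are tame.
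So are $C_4$, $K_t-e$, every clique minus two incident edges, and every co-bipartite graph on at most five vertices.
For $K_t+K_2$ our exponent is linear in $t$, while the bound of~\cite{BDHPR20} has an exponent exponential in $t$.
On the other hand, we store the solutions, whereas the algorithms of~\cite{BDHPR20} use polynomial space.

The algorithm also gives two complete classifications.
The first applies to every hereditary class of perfect graphs.
In particular it covers all comparability graphs, as the complement of $C_6$ is co-bipartite and is not a comparability graph.

\begin{theorem}\label{thm:chi}
Let $\cC$ be a $\chi$-bounded hereditary class.
If $\cC$ contains all co-bipartite graphs, then \DomEnum{} in $\cC$ is \DomEnum{}-hard.
Otherwise it can be solved in incremental polynomial time.
\end{theorem}

The second concerns the \emph{bicolored} problem of~\cite{BDHPR20}, where the input also specifies the set of vertices that must be dominated.

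\begin{theorem}\label{thm:bicolored}
Let $\cC$ be any hereditary class.
If $\cC$ contains all co-bipartite graphs or all split graphs, then the bicolored problem in $\cC$ is \DomEnum{}-hard.
Otherwise it can be solved in incremental polynomial time.
\end{theorem}

One would like Theorem~\ref{thm:main} for every co-bipartite $H$, and with polynomial delay.
We do not prove this.
Instead, we show that either extension would give fast algorithms for satisfiability.
An \emph{$m$-formula} is a CNF formula with at most $m$ variables and at most $m$ clauses, of any width.

\begin{theorem}\label{thm:nontame}
Let $H$ be a graph that is not tame and in which no open neighborhood induces $K_2$ or $P_3$, for instance $K_p+K_q$ with $p,q\geq4$.
If \DomEnum{} in $H$-free graphs has an output-polynomial algorithm, then the satisfiability of $m$-formulas can be decided in time $2^{O(m\log\log m/\log m)}$.
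\end{theorem}

\begin{theorem}\label{thm:exponent}
For every integer $r\geq2$ there is $t=2^{O(r\log r)}$ with the following property.
If $c\geq1$ and \DomEnum{} in $K_t$-free graphs can be solved in time $\poly(n)\cdot d^c$, where $d$ is the number of solutions, then the satisfiability of $m$-formulas can be decided in time $2^{2cm/r+o(m)}$.
\end{theorem}

These reductions build on the one of Kobayashi, Kurita, and Wasa~\cite{KKW26}, who showed that an output-polynomial algorithm for \TransEnum{} contradicts the Exponential Time Hypothesis (ETH).
Mary~\cite{Mar26} adapted it to hypergraphs of bounded dimension.
Under ETH, the sparsification lemma~\cite{IPZ01} turns our reductions into lower bounds.
Tameness is then the exact criterion whenever $H$ has minimum degree at least four.
Moreover, the exponent for $K_t$-free graphs is then $\Omega(\log t/\log\log t)$, which excludes polynomial delay for large~$t$.
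However, a refutation of ETH has been announced~\cite{Ope26}.
We know that preprint only through~\cite{CJZ26} and have checked neither its proof nor its running time.
For this reason Theorems~\ref{thm:nontame} and~\ref{thm:exponent} are stated as implications.
None of our five theorems assumes ETH.

Our algorithm follows the plan of~\cite{Mar24}.
Unless a new solution can be assembled from a few known ones, the complement of a maximal set that contains only new solutions looks locally like a neighborhood, and one lists all sets of this kind.
We add two ingredients.
First, such a complement has few possible intersections with any independent set, which lets us count these sets even when their VC-dimension is unbounded.
Second, guessing one of these intersections makes the vertices whose neighborhoods are imitated pairwise adjacent, which produces the clique of~$H$.

Section~\ref{sec:prelim} fixes the notation.
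Section~\ref{sec:witness} deals with independent sets and Section~\ref{sec:candidates} completes the algorithm.
Theorems~\ref{thm:main}--\ref{thm:bicolored} are derived in Section~\ref{sec:classes}, and the two reductions are given in Section~\ref{sec:limits}.
Open problems are collected in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Graphs are finite and simple.
We write $P_t$, $C_t$, and $K_t$ for the path, cycle, and clique on $t$ vertices, and $+$ for disjoint union.
A graph is \emph{$H$-free} if it has no induced copy of $H$.
It is \emph{co-bipartite} if its vertices can be partitioned into two cliques, and \emph{split} if they can be partitioned into a clique and an independent set; parts may be empty.
A class is \emph{hereditary} if it is closed under induced subgraphs.
Such a class is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number.

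\begin{theorem}[Gy\'arf\'as~\cite{Gya87}]\label{thm:gyarfas}
The class of $P_5$-free graphs is $\chi$-bounded.
\end{theorem}

\paragraph{Neighbors and domination.}
Open and closed neighborhoods are denoted by $N(v)$ and $N[v]$.
For a set $X$, let $N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\setminus X$.
A \emph{private neighbor} of $v\in X$ is a vertex of $N[v]\setminus N[X\setminus\{v\}]$, and $X$ is \emph{irredundant} if each of its vertices has one.
Following~\cite{BDHPR20}, a \emph{bicolored graph} $G(A)$ is a graph $G$ with a set $A\subseteq V(G)$.
A set $X\subseteq V(G)$ \emph{dominates} $A$ if $A\subseteq N[X]$.
The minimal such sets form the family $\cD(G,A)$, and $\cD(G)=\cD(G,V(G))$.
The bicolored problem in a class $\cC$ is to list $\cD(G,A)$, given $G\in\cC$ and $A$.

\paragraph{Set families.}
A \emph{transversal} of a family $\cE$ is a set that meets all its members.
The \emph{traces} of $\cE$ on a set $S$ are the sets $E\cap S$ with $E\in\cE$.
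The family \emph{shatters} $S$ if every subset of $S$ is a trace.

\paragraph{Enumeration.}
All algorithms are deterministic and logarithms are binary.
Bounds on the wait between outputs also apply before the first output and after the last one.
\emph{Polynomial delay} means that the wait is polynomial in the input size alone.
A problem is \emph{\DomEnum{}-hard} if an output-polynomial algorithm for it gives one for \DomEnum{} in all graphs.

\begin{theorem}[Kant\'e et al.~\cite{KLMN14}]\label{thm:cobip}
\DomEnum{} in co-bipartite graphs is \DomEnum{}-hard.
\end{theorem}

\begin{theorem}[Tsukiyama et al.~\cite{TIAS77}]\label{thm:mis}
The maximal independent sets of a graph can be listed with polynomial delay.
\end{theorem}

\section{Witnesses in bicolored graphs}\label{sec:witness}

In this section and the next, $G(A)$ is a bicolored graph with vertex set $V$ of size $n\geq2$, and $\cL\subseteq\cD(G,A)$ is the list of solutions found so far.
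We set $M=n+|\cL|$.

A \emph{witness} is a set that dominates $A$ and contains no member of $\cL$.
We can test in time $\poly(M)$ whether a set is a witness.
Witnesses exist if and only if $\cL\neq\cD(G,A)$, and deleting vertices greedily from a witness gives a new solution.
Our task is therefore to find a witness if there is one.

Let $X$ be an inclusion-wise maximal witness and let $u\notin X$.
Then $X\cup\{u\}$ contains some $T_u\in\cL$, and necessarily $u\in T_u$.
Set $X_u=T_u\setminus\{u\}$.
As $T_u$ dominates $A$, we have
\begin{equation}\label{eq:piece}
X_u\subseteq X\qquad\text{and}\qquad A\setminus N[X_u]\subseteq N[u].
\end{equation}
A \emph{piece} is a singleton of $V$ or a set $T\setminus\{u\}$ with $u\in T\in\cL$.
There are at most $M^2$ pieces.
We will repeatedly use that a subset of a witness is either a witness or fails to dominate $A$.

Let $\cI$ be the family of maximal independent sets of $G[A]$.
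For $I\in\cI$, let
\[
\cU_I=\{N[Z]\cap I\mid Z\subseteq V\setminus I\}.
\]
This family is closed under union.
The next lemma charges its members to known solutions, much as is done for split graphs in~\cite{KLMN14}.

\begin{lemma}\label{lem:unions}
In time $\poly(M)$, we can either find a witness, or compute $\cI$ and all the families $\cU_I$ and certify that each has at most $|\cL|$ members.
\end{lemma}

\begin{proof}
We have $\cI\subseteq\cD(G,A)$.
We list $\cI$ by Theorem~\ref{thm:mis} and stop at the first set outside $\cL$, if any, since it is a witness.

Fix $I\in\cI$.
For $U=N[Z]\cap I$ with $Z\subseteq V\setminus I$, let $J=I\setminus U$ and
\[
D_U=J\cup\bigl(V\setminus(I\cup N(J))\bigr).
\]
No vertex of $Z$ has a neighbor in $J$, so $Z\subseteq D_U$ and $D_U$ dominates $U$.
Every other vertex lies in $D_U$ or in $N(J)$.
Hence $D_U$ dominates $V$.
If $D_U$ is not a witness, it contains some $T\in\cL$.
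The vertices of $J$ belong to $A$ and have no neighbor in $D_U$, so $T\cap I=J$.
Thus $T$ determines $U$.

We generate $\cU_I$ from the empty set by repeatedly adding one set $N(v)\cap I$ with $v\notin I$, and we test $D_U$ for each new $U$.
If more than $|\cL|$ sets appear, one of the tests gives a witness.
\end{proof}

From now on we assume the second outcome of Lemma~\ref{lem:unions}.
We can then search inside an independent set.
To do so we combine the extension criterion of Boros, Gurvich, and Hammer~\cite{BGH98} with dynamic programming over unions of neighborhoods, as used for boolean-width~\cite{BTV11}.

\begin{lemma}\label{lem:between}
Given $I\in\cI$ and $Y\subseteq V$, we can find in time $\poly(M)$ a witness $X$ with $Y\subseteq X\subseteq Y\cup I$, or conclude that none exists.
\end{lemma}

\begin{proof}
Any such witness contains $I\setminus N[Y]$, because $I$ is an independent subset of $A$.
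We add these vertices to $Y$, and so assume that $I\subseteq N[Y]$.
Then
\[
\cF=\{N(v)\cap I\mid v\in A\setminus N[Y]\}
\]
is a subfamily of $\cU_I$.
For $Z\subseteq I$, the set $Y\cup Z$ dominates $A$ if and only if $Z$ is a transversal of $\cF$.
It therefore suffices to test $Y\cup Z$ for the minimal transversals $Z$ of $\cF$.
If a test fails because $Y\cup Z$ contains $T\in\cL$, then $T\setminus Y$ is a transversal contained in $Z$, so $Z=T\setminus Y$.
Hence at most $|\cL|$ tests fail, and it remains to list the minimal transversals of $\cF$ with delay $\poly(M)$.

Let $Z_0,Z_1\subseteq I$ be disjoint.
We claim that some minimal transversal $Z$ satisfies $Z_1\subseteq Z\subseteq I\setminus Z_0$ if and only if there are sets $F_z\in\cF$ with $F_z\cap Z_1=\{z\}$, one for each $z\in Z_1$, whose union $U$ makes
\[
Z_1\cup\bigl(I\setminus(Z_0\cup U)\bigr)
\]
a transversal.
Given $Z$, choose $F_z$ with $F_z\cap Z=\{z\}$; the displayed set then contains $Z$.
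Conversely, the displayed set meets $F_z$ only in $z$, so every minimal transversal inside it contains $Z_1$.

The possible unions $U$ can be computed by processing the vertices of $Z_1$ one at a time, since all partial unions lie in $\cU_I$.
The criterion is thus decidable in time $\poly(M)$.
We branch on the vertices of $I$ and enter only the branches that contain a minimal transversal.
This gives the required delay.
\end{proof}

Let $\cT_I$ consist of the members of $\cU_I$ and the singletons of $I$.
Note that $|\cT_I|\leq M$.

\begin{lemma}\label{lem:trace}
Let $I\in\cI$.
Suppose that no witness lies between $Y$ and $Y\cup I$ when $Y$ is a union of two pieces.
Then $I\setminus X\in\cT_I$ for every maximal witness $X$.
\end{lemma}

\begin{proof}
We may assume that $|I\setminus X|\geq2$.
Take any $u\in I\setminus X$, and another vertex $u'\in I\setminus X$.
The set $X_u\cup X_{u'}\cup(X\cap I)$ is contained in $X$ and is not a witness, so it leaves some $v\in A$ undominated.
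By~\eqref{eq:piece}, both $u$ and $u'$ lie in $N[v]$, and therefore $v\notin I$.
Moreover, $u\in N(v)\cap I\subseteq I\setminus X$.
Taking the union over all $u$ gives $I\setminus X\in\cU_I$.
\end{proof}

\section{Enumerating candidate sets}\label{sec:candidates}

Fix an integer $k\geq1$.
We now describe the complements of maximal witnesses by conditions that are easy to check and are preserved under restriction.

\begin{definition}\label{def:candidates}
Let $R\subseteq A$ and $R\subseteq W\subseteq V$.
The family $\cE(R,W)$ of \emph{candidates} consists of the sets $E$ with $R\subseteq E\subseteq W$ such that:
\begin{enumerate}[(i)]
\item for every $S\subseteq W$ with $|S|\leq k$, some $v\in R\setminus S$ satisfies $N(v)\cap S=E\cap S$;
\item for every $I\in\cI$, some $U\in\cT_I$ satisfies $E\cap I=U\cap W$.
\end{enumerate}
\end{definition}

Let $\cY=\{I\setminus U\mid I\in\cI,\ U\in\cT_I\}$.
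This family has at most $M^2$ members.

\begin{lemma}\label{lem:candidate}
Suppose that the hypothesis of Lemma~\ref{lem:trace} holds for every $I\in\cI$, and that no union of a member of $\cY$ with at most $2k$ pieces is a witness.
Then for every maximal witness $X$ there is $Y\in\cY$ such that $V\setminus X\in\cE(A\setminus N[Y],V)$.
\end{lemma}

\begin{proof}
Let $E=V\setminus X$.
Condition~(ii) is Lemma~\ref{lem:trace}.
Let $Y$ be a maximal independent set of $G[X\cap A]$ and extend it to some $I\in\cI$.
By maximality $Y=X\cap I$, so $Y\in\cY$ by Lemma~\ref{lem:trace}.
Since $Y$ dominates $X\cap A$, the set $R=A\setminus N[Y]$ is contained in $E$.

To check~(i), let $|S|\leq k$.
For each $u\in S\cap A$ choose $x_u\in X\cap N[u]$, and consider
\[
Y\ \cup\ (S\cap X)\ \cup\bigcup_{u\in S\setminus X}X_u\ \cup\ \{x_u\mid u\in S\cap A\}.
\]
This subset of $X$ is the union of $Y$ and at most $2k$ pieces, so it leaves some $v\in A$ undominated.
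The first term gives $v\in R$, and the last gives $v\notin S$.
The second shows that $v$ has no neighbor in $S\cap X$.
The third, with~\eqref{eq:piece}, shows that $v$ is adjacent to every vertex of $S\setminus X$.
\end{proof}

The vertices $v$ provided by~(i) belong to every candidate.
This is what allows us to choose them pairwise adjacent.

\begin{definition}
A set $S\subseteq V$ is \emph{$k$-rich} if $G$ contains an induced copy of every graph $H$ on at most $k$ vertices that has a clique $C$ such that $H-C$ is isomorphic to an induced subgraph of $G[S]$.
\end{definition}

\begin{lemma}\label{lem:rich}
Every set shattered by $\cE(R,W)$ is $k$-rich.
\end{lemma}

\begin{proof}
Let $S$ be shattered.
Some candidate contains $S$ and some candidate avoids it, so $S\subseteq W\setminus R$.
Let $H$ and $C=\{c_1,\dots,c_h\}$ be as in the definition, and identify $H-C$ with $G[S_0]$ for some $S_0\subseteq S$.
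We choose images $v_1,\dots,v_h\in R$ of $c_1,\dots,c_h$ in this order.

At step $j$, take a candidate $E$ with $E\cap S_0=N_H(c_j)\cap S_0$.
It contains $v_1,\dots,v_{j-1}$, because it contains $R$.
Apply~(i) to $S_0\cup\{v_1,\dots,v_{j-1}\}$.
We obtain a new vertex $v_j\in R$ that is adjacent to $v_1,\dots,v_{j-1}$ and has the required neighbors in $S_0$.
\end{proof}

To count the candidates we use a variant of the Sauer--Shelah lemma.
Its proof is the linear algebra argument found, for instance, in~\cite{Smo97}.

\begin{lemma}\label{lem:count}
Let $\cE$ and $\cK$ be families of subsets of $V$ such that every set shattered by $\cE$ is contained in a member of $\cK$.
Then
\[
|\cE|\leq\sum_{K\in\cK}\bigl|\{E\cap K\mid E\in\cE\}\bigr|.
\]
\end{lemma}

\begin{proof}
For $v\in V$, let $x_v\colon\cE\to\mathbb R$ be the indicator of $v\in E$.
The monomials $x_S=\prod_{v\in S}x_v$ span $\mathbb R^{\cE}$.
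If $S'\subseteq S$ is not a trace on $S$, then
\[
\prod_{v\in S'}x_v\prod_{v\in S\setminus S'}(1-x_v)=0,
\]
which expresses $x_S$ by monomials of smaller degree.
Hence the monomials of shattered sets already span $\mathbb R^{\cE}$.
Those with $S\subseteq K$ depend only on $E\cap K$, so the dimension of their span is at most the number of traces on $K$.
Summing over $K$ proves the bound.
\end{proof}

\begin{theorem}\label{thm:general}
Let $k,c\geq1$.
Suppose that every $k$-rich set of $G$ is covered by $c$ sets, each of which is a singleton or an independent subset of $A$.
Given $\cL\subseteq\cD(G,A)$, we can find a member of $\cD(G,A)\setminus\cL$, or conclude that there is none, in time $(n+|\cL|)^{O(k+c)}$.
\end{theorem}

\begin{proof}
We run the following steps and stop as soon as a witness appears.
\begin{enumerate}
\item Apply Lemma~\ref{lem:unions}.
\item Apply Lemma~\ref{lem:between} to every $I\in\cI$ and every union of two pieces.
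\item Test every union of a member of $\cY$ with at most $2k$ pieces.
\item For every $Y\in\cY$, compute $\cE(A\setminus N[Y],V)$ and test the complement of each of its members.
\end{enumerate}
If a witness exists and the first three steps find none, then Step~4 finds one by Lemma~\ref{lem:candidate}.
The first three steps take time $M^{O(k)}$.

For Step~4, let $\cK$ consist of the unions of $c$ sets, each a singleton or a member of $\cI$, with repetitions allowed.
Then $|\cK|\leq M^c$.
By Lemma~\ref{lem:rich} and our hypothesis, every set shattered by $\cE(R,W)$ lies in a member of $\cK$.
By condition~(ii), $\cE(R,W)$ has at most $M$ traces on each member of $\cI$, and hence at most $M^c$ traces on each member of $\cK$.
Lemma~\ref{lem:count} gives
\[
|\cE(R,W)|\leq M^{2c}\qquad\text{for all $R$ and $W$.}
\]
We compute $\cE(R,V)$ by starting with $W=R$, where $R$ is the only possible candidate, and adding one vertex $w$ at a time.
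If $E\in\cE(R,W\cup\{w\})$, then $E\cap W\in\cE(R,W)$.
It thus suffices to check Definition~\ref{def:candidates} for $E'$ and $E'\cup\{w\}$, for each $E'\in\cE(R,W)$.
One check takes time $M^{O(k)}$, so Step~4 takes time $M^{O(k+c)}$.
\end{proof}

\section{Minimal dominating sets in hereditary classes}\label{sec:classes}

Iterating Theorem~\ref{thm:general} from $\cL=\emptyset$ gives an incremental polynomial algorithm whenever $k$ and $c$ are constants.
To find these constants we use the following direct consequence of the definition of richness.

\begin{observation}\label{obs:rich}
Let $G$ be $H$-free, where $H$ has at most $k$ vertices, and let $S$ be $k$-rich.
Then $G[S]$ is $(H-C)$-free for every clique $C$ of $H$.
In particular, $S$ contains no clique of size $k$ if $H$ is co-bipartite, and no independent set of size $k$ if $H$ is split.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
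Let $k=|V(H)|$ and $A=V(G)$, and let $C$ be a clique such that $H-C$ is a forest.
This forest is co-bipartite, so it is an induced subgraph of $P_4$ or of $K_2+K_2$, and hence of $P_5$.
By Observation~\ref{obs:rich}, every $k$-rich set induces a graph that is both $K_k$-free and $P_5$-free.
By Theorem~\ref{thm:gyarfas}, its chromatic number is at most a constant $c$ depending only on $k$.
Thus Theorem~\ref{thm:general} applies.
For $H=K_t+K_2$, every $(t+2)$-rich set is independent, and we can take $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
The first case is Theorem~\ref{thm:cobip}.
Suppose that $\cC$ misses a co-bipartite graph on $k$ vertices.
Every $k$-rich set then induces a $K_k$-free member of $\cC$, which has bounded chromatic number.
We apply Theorem~\ref{thm:general} with $A=V(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicolored}]
Suppose that $\cC$ misses a co-bipartite graph and a split graph, both on at most $k$ vertices.
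By Observation~\ref{obs:rich} and Ramsey's theorem, every $k$-rich set has at most $4^k$ vertices.
It is thus covered by $4^k$ singletons, and Theorem~\ref{thm:general} applies for every~$A$.

For the other case, take the incidence graph of a hypergraph with at least one hyperedge, and turn the set $A$ of hyperedges into a clique.
The result is split, and it becomes co-bipartite if the other side is also turned into a clique.
In both graphs, $\cD(G,A)$ consists of the singletons of $A$ and the minimal transversals of the hypergraph.
So \TransEnum{}, and with it \DomEnum{}, reduces to the bicolored problem in $\cC$.
\end{proof}

\section{Technique limitations}\label{sec:limits}

This section proves Theorems~\ref{thm:nontame} and~\ref{thm:exponent}.
Both proofs turn a formula into a graph that has few minimal dominating sets when the formula is unsatisfiable.

\subsection{From formulas to hypergraphs}

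The idea of cutting the variables into blocks and labeling the assignments of a block by values of polynomials is due to Kobayashi, Kurita, and Wasa~\cite{KKW26}.
The passage to small hyperedges appears in~\cite{Mar26}.
We also need control over certain subhypergraphs, so we give a self-contained variant that constrains each block separately.

Let $\varphi$ be an $m$-formula, let $r\geq2$, and let $q\geq2$ be a power of two.
After adding unused variables, we split the variables into $p=\lceil m/(r\log q)\rceil$ blocks of size $r\log q$.
Note that $q^p\leq q\,2^{m/r}$.
Let $\Omega_i$ be the set of assignments of block $i$, identified with the polynomials of degree less than $r$ over $\mathbb F_q$.
Let $\Omega$ be the disjoint union of the $\Omega_i$, and set $\nu=|\Omega|=pq^r$.
An element of $\Omega$ \emph{satisfies} a clause if it makes one of its literals true.

Give each clause $C$ a point $\theta_C\in\mathbb F_q$, using every point at most $\lceil m/q\rceil$ times.
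For $y\in\mathbb F_q$, let
\[
F_i(C,y)=\{z\in\Omega\mid z\text{ satisfies }C\}\cup\{z\in\Omega_i\mid z(\theta_C)\neq y\}.
\]
Set $\lambda=2+(r-1)\lceil m/q\rceil$.
For distinct $z,z'\in\Omega_i$, let $C_1,\dots,C_j$ be the clauses $C$ with $z(\theta_C)=z'(\theta_C)$.
As $z-z'$ has fewer than $r$ roots, $j\leq\lambda-2$.
Define the set of $\lambda$-tuples
\[
B(z,z')=\{z\}\times\{z'\}\times\prod_{l=1}^{j}F_i\bigl(C_l,z(\theta_{C_l})\bigr)\times\{z\}^{\lambda-2-j}.
\]
Let $B_i$ be the union of these sets over all distinct $z,z'\in\Omega_i$, and let $B=\bigcup_iB_i$.

A set $W\subseteq\Omega$ is \emph{free} for $B'\subseteq B$ if no tuple of $B'$ has all its entries in $W$.
Let $\mu(B')$ be the number of maximal free sets.
Every maximal free set for $B'\cup B''$ is the intersection of one for $B'$ and one for $B''$, so
\begin{equation}\label{eq:product}
\mu(B'\cup B'')\leq\mu(B')\,\mu(B'').
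\end{equation}
We say that $W$ is \emph{excused at $i$} if it is disjoint from some $F_i(C,y)$.

\begin{lemma}\label{lem:excused}
A set excused at $i$ is free for $B_i$.
Conversely, a set that contains distinct $z,z'\in\Omega_i$ and is free for $B(z,z')$ is excused at $i$.
\end{lemma}

\begin{proof}
If $W$ avoids $F_i(C,y)$, then any distinct $z,z'\in W\cap\Omega_i$ take the value $y$ at $\theta_C$.
So $F_i(C,y)$ is a factor of $B(z,z')$, and $W$ is free for $B(z,z')$.
Conversely, a set that is free for a Cartesian product avoids one of its factors.
\end{proof}

\begin{lemma}\label{lem:formula}
The $p$ restrictions of a satisfying assignment of $\varphi$ form a maximal free set for $B$.
If $\varphi$ is unsatisfiable, then $\mu(B)\leq q^{2p}\lceil m/q\rceil^q$.
\end{lemma}

\begin{proof}
The restrictions form a free set because there is only one in each $\Omega_i$.
A proper superset has two elements in some $\Omega_i$ and is excused nowhere, so it is not free.

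Now let $\varphi$ be unsatisfiable and let $W$ be a maximal free set.
Some clause $C$ is satisfied by no element of $W$.
Indeed, otherwise $W$ is excused nowhere, so it has at most one element in each $\Omega_i$, and these elements together satisfy $\varphi$.
It follows that $W$ is excused at every $i$: use $C$ if $|W\cap\Omega_i|\leq1$, and Lemma~\ref{lem:excused} otherwise.

For each $i$, choose $F_i(C_i,y_i)$ disjoint from $W$.
We may replace $C_i$ by any clause that has the same point and is satisfied by no element of $W$.
So we may assume that at most one clause is used for each point.
The complement of $\bigcup_iF_i(C_i,y_i)$ is free and contains $W$, and thus equals $W$.
There are at most $q^{2p}$ choices for the pairs $(\theta_{C_i},y_i)$, and then at most $\lceil m/q\rceil^q$ choices for the clauses.
\end{proof}

\subsection{From hypergraphs to graphs}

The reduction behind Theorem~\ref{thm:cobip} would turn $\Omega$ into a clique.
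We use a sparse graph instead.
Call a graph \emph{$a$-joined} if there is an edge between any two disjoint sets of $a$ vertices.
Such graphs are provided by the deletion method of Erd\H{o}s~\cite{Erd59}.

\begin{lemma}\label{lem:joined}
Fix $h\geq5$.
For all large $\nu$, we can compute in time $\nu^{O(a)}$ an $a$-joined graph on $\nu$ vertices of either of the following kinds:
\begin{enumerate}[(i)]
\item without cycles of length three or four, where $a=\lceil\nu^{5/6}\rceil$;
\item $K_h$-free, where $a=\lceil\nu^{3/h}\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a random graph on $2\nu$ vertices, with edge probability $\pi=1/\lceil\nu^{4/5}\rceil$ in case~(i) and $\pi=1/\lceil\nu^{2/h}\rceil$ in case~(ii).
Let $\xi$ count the forbidden subgraphs.
Its expectation is $O(\nu^{4/5})$ in case~(i) and at most $2^h\nu/h!$ in case~(ii), so at most $\nu/2$ in both.
Let $\eta$ count the pairs of disjoint $a$-sets with no edge between them.
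Its expectation is at most $(2\nu)^{2a}e^{-\pi a^2}=o(1)$.
Hence $\xi/\nu+\eta$ has expectation less than $1$.

Decide the edges one by one without increasing the conditional expectation, which is an explicit sum of $\nu^{O(a)}$ rational terms.
The final graph has $\eta=0$ and $\xi<\nu$.
Delete $\nu$ vertices, including one from each forbidden subgraph.
\end{proof}

\begin{lemma}\label{lem:small}
Let $Z$ be a set of vertices of an $a$-joined graph.
Suppose that for each $z\in Z$, some $w(z)\in N[z]$ has no neighbor in $Z\setminus\{z\}$.
Then $|Z|<3a$.
\end{lemma}

\begin{proof}
The map $w$ is injective.
Indeed, a common image of distinct $z$ and $z'$ would be adjacent to neither, and so equal to both.
If $|Z|\geq3a$, choose $Z_1\subseteq Z$ and $Z_2\subseteq Z\setminus(Z_1\cup w(Z_1))$, both of size $a$.
Then $w(Z_1)$ and $Z_2$ are disjoint and have no edge between them, a contradiction.
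\end{proof}

Given an $a$-joined graph $\Lambda$ on $\Omega$ and a graph $\Gamma$ on $B$, we build a graph $G$ as follows.
Take the disjoint union of $\Lambda$ and $\Gamma$, and join every tuple of $B$ to its entries.
Then add an independent set $\hat\Omega=\{\hat z\mid z\in\Omega\}$, with $N_G(\hat z)=N_\Lambda[z]$.

\begin{lemma}\label{lem:graph}
If $\varphi$ is satisfiable, then for some $D\in\cD(G)$ the set $\Omega\setminus D$ consists of the restrictions of a satisfying assignment.
Moreover, with $J$ ranging over the irredundant sets of $\Gamma$, we always have
\[
|\cD(G)|\leq(\nu+1)^{3a}\sum_J\mu\bigl(B\setminus N_\Gamma[J]\bigr).
\]
\end{lemma}

\begin{proof}
Let $W$ be the set of restrictions of a satisfying assignment.
The set $(\Omega\setminus W)\cup\hat\Omega$ dominates $G$, so it contains some $D\in\cD(G)$.
Only $D\cap\Omega$ can dominate $B$.
Hence $\Omega\setminus D$ is a free set containing $W$, and it equals $W$ by Lemma~\ref{lem:formula}.

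Now consider any $D\in\cD(G)$.
As $N_G[\hat z]\subseteq N_G[z]$, a set that dominates $B\cup\hat\Omega$ dominates $G$.
So every vertex of $D$ has a private neighbor in $B\cup\hat\Omega$.
It follows that $J=D\cap B$ is irredundant in $\Gamma$.
It also follows that $D\cap\hat\Omega$ consists exactly of the vertices of $\hat\Omega$ with no neighbor in $D\cap\Omega$.

The set $\Omega\setminus D$ is free for $B\setminus N_\Gamma[J]$.
Extend it to a maximal free set $W$, and let $Z=D\cap W$.
Since $J\cup(\Omega\setminus W)\subseteq D$ dominates $B$, each vertex of $Z$ has a private neighbor in $\hat\Omega$.
Lemma~\ref{lem:small}, applied in $\Lambda$, gives $|Z|<3a$.
Finally, $D$ is determined by $J$, $W$, and $Z$.
\end{proof}

Suppose that we know a bound $d_0$ on $|\cD(G)|$ that is valid when $\varphi$ is unsatisfiable.
An enumeration algorithm then decides $\varphi$ as follows.
We run it on $G$ for the time it may need when there are at most $d_0$ solutions.
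By Lemma~\ref{lem:graph}, $\varphi$ is satisfiable if and only if the algorithm fails to stop, or outputs a set $D$ such that $\Omega\setminus D$ describes a satisfying assignment.
Both proofs below end with this test, and we assume in them that $m$ is large.

\subsection{Forbidding a graph that is not tame}

\begin{proof}[Proof of Theorem~\ref{thm:nontame}]
Let $q$ be the least power of two with $q\geq\log^3m$, and let
\[
r=\lfloor\log m/(10\log q)\rfloor=\Theta(\log m/\log\log m).
\]
Then $\nu\leq m^{11/10}$ and $\lambda=O(m/\log^2m)$, so $|B|\leq\nu^\lambda=2^{O(m/\log m)}$.
Let $\Lambda$ be given by Lemma~\ref{lem:joined}(i), so that $a=O(m^{11/12})$, and let $\Gamma$ be complete.
The graph $G$ can be built in time $2^{O(m/r)}$.
The irredundant sets of $\Gamma$ are the empty set and the singletons.
If $\varphi$ is unsatisfiable, Lemmas~\ref{lem:formula} and~\ref{lem:graph} therefore give
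\[
|\cD(G)|\leq(\nu+1)^{3a}\bigl(\mu(B)+|B|\bigr)=2^{O(m/r)}.
\]
So an output-polynomial algorithm that applies to $G$ decides $\varphi$ in the claimed time.
If $H$ is not co-bipartite, our hypothesis and Theorem~\ref{thm:cobip} provide such an algorithm for all graphs.
It remains to show that $G$ is $H$-free when $H$ is co-bipartite.

Suppose that $H$ is an induced subgraph of $G$.
If $H$ avoids $\hat\Omega$, deleting the clique $V(H)\cap B$ leaves a co-bipartite induced subgraph of $\Lambda$.
It has no triangle, hence at most four vertices, and it has no $C_4$.
So it is a forest and $H$ is tame, a contradiction.

Otherwise $H$ contains some $\hat z$.
The set $N_\Lambda[z]$ induces a star, and $H$ has no independent set of size three.
Hence $N_H(\hat z)$ is independent or induces $K_2$ or $P_3$.
By assumption it is independent, so $N_H[\hat z]$ induces a star.
The other vertices of $H$ are not adjacent to $\hat z$, so they form a clique because $H$ is co-bipartite.
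Again $H$ is tame, a contradiction.
\end{proof}

\subsection{The exponent for \texorpdfstring{$K_t$}{Kt}-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Here $r$ is fixed.
Let $q$ be the least power of two with $q\geq m$.
Then $\lambda=r+1$, $\nu\leq m^{r+1}$, and $p=O(m/\log m)$.
Let $\Lambda$ be given by Lemma~\ref{lem:joined}(ii) with $h=6(r+1)^2$.
With this choice, $s=(3a)^{r+1}$ satisfies $s=O(\sqrt m)$.

Distribute the sets $B_1,\dots,B_p$ among $r$ \emph{groups}, each the union of at most $\lceil p/r\rceil$ of them.
In $\Gamma$, tuples from different groups are adjacent.
Two tuples of the same group are adjacent if and only if their entries at the first position where they differ are adjacent in $\Lambda$.
The graph $G$ has $\poly(m)$ vertices and can be built in time $2^{o(m)}$.

Given a set $J$ of tuples in one group and a prefix $P$, call $z$ a \emph{child} of $P$ if some tuple of $J$ begins with $(P,z)$.
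If $J$ is a clique, then the children of each prefix form a clique of $\Lambda$, so $|J|<h^{r+1}$.
Hence $G$ is $K_t$-free for $t=rh^{r+1}+h=2^{O(r\log r)}$.

\medskip\noindent\emph{Irredundant sets are small.}
Let $J$ be irredundant in $\Gamma$.
If $J$ meets two groups, then two of its tuples dominate $\Gamma$, so $|J|=2$ and $B\setminus N_\Gamma[J]$ is empty.
Suppose that $J$ lies in one group $B^*$, and let $P$ be a prefix with at least two children.
For each child $z$, choose $e_z\in J$ beginning with $(P,z)$, and a private neighbor $f_z$ of $e_z$.

The tuple $f_z$ lies in $N_\Gamma[e_z]$, but not in $N_\Gamma[e_{z'}]$ for any other child $z'$.
A tuple outside $B^*$, or not beginning with $P$, has the same adjacency to $e_z$ and $e_{z'}$.
So $f_z$ lies in $B^*$ and begins with $(P,w)$ for some $w$.
By the definition of $\Gamma$, we have $w\in N_\Lambda[z]$, and $w$ is adjacent to no other child.
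By Lemma~\ref{lem:small}, $P$ has fewer than $3a$ children.
Thus $|J|\leq s$, and $\Gamma$ has at most $(|B|+1)^s=2^{o(m)}$ irredundant sets.

\medskip\noindent\emph{Their non-neighborhoods have few maximal free sets.}
Let $J\subseteq B^*$ be irredundant and non-empty, so that $B\setminus N_\Gamma[J]\subseteq B^*$.
For $e\in B^*\setminus J$, let $P$ be the longest prefix that $e$ shares with a tuple of $J$.
Whether $e$ belongs to $N_\Gamma[J]$ depends only on $P$ and on the next entry of $e$.
Hence $B\setminus N_\Gamma[J]$ is a union of sets
\[
B_P=\{e\in B^*\mid e\text{ begins with $(P,w)$ for some }w\in Z_P\},\qquad Z_P\subseteq\Omega,
\]
one for each of the at most $(r+1)s$ proper prefixes $P$ of tuples of $J$.
We bound $\mu(B_P)$ using Lemma~\ref{lem:excused}.
\begin{itemize}
\item If $P$ has length at least two, then $B_P$ is a Cartesian product of $r+1$ sets, so $\mu(B_P)\leq r+1$.
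\item If $P=(z)$ with $z\in\Omega_i$, we may assume that $Z_P\subseteq\Omega_i\setminus\{z\}$.
A maximal free set is the complement of $\{z\}$, of $Z_P$, or of some $F_i(C,y)$.
So $\mu(B_P)\leq2+mq$.
\item If $P$ is empty, consider $B_P\cap B_i$ for each $B_i\subseteq B^*$.
A maximal free set for it is the complement of $Z_P\cap\Omega_i$, of $\Omega_i\setminus\{z\}$ for some $z\in\Omega_i$, or of some $F_i(C,y)$.
These are at most $1+q^r+mq\leq3q^r$ sets.
By~\eqref{eq:product}, $\mu(B_P)\leq(3q^r)^{\lceil p/r\rceil}\leq2^{m/r+o(m)}$.
\end{itemize}
Applying~\eqref{eq:product} again gives $\mu(B\setminus N_\Gamma[J])\leq2^{m/r+o(m)}$.

\medskip
The remaining irredundant set is $J=\emptyset$.
For it, Lemma~\ref{lem:formula} gives $\mu(B)\leq2^{2m/r+o(m)}$ when $\varphi$ is unsatisfiable.
In that case Lemma~\ref{lem:graph} yields $|\cD(G)|\leq2^{2m/r+o(m)}$.
The assumed algorithm therefore decides $\varphi$ in time $2^{2cm/r+o(m)}$.
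\end{proof}

\section{Perspectives for further research}\label{sec:concl}

Theorems~\ref{thm:main} and~\ref{thm:nontame} leave out one family of graphs $H$: the co-bipartite graphs that are not tame and have a vertex whose neighborhood induces $K_2$ or $P_3$.
Among disjoint unions of two cliques, these are the graphs $K_t+K_3$ with $t\geq3$.
Our algorithm does not cover them because triangle-free graphs have unbounded chromatic number.
Our reduction does not cover them because the vertices $\hat z$ create triangles.
It would also be valuable to know whether \DomEnum{} in $H$-free graphs is \DomEnum{}-hard for some co-bipartite $H$, since such a statement would not refer to the complexity of satisfiability.

Concerning resources, we do not know whether Theorems~\ref{thm:main}--\ref{thm:bicolored} hold with polynomial space.
For $K_t$-free graphs, there is a gap between our exponent $O(t)$ and the order $\log t/\log\log t$ that appears through Theorem~\ref{thm:exponent}.
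That theorem says nothing about small values of $t$.
In particular it leaves open polynomial delay in bipartite graphs, which is known for chordal bipartite graphs~\cite{CDG25}.

\begin{thebibliography}{BDHPR20}

\bibitem[BDHPR20]{BDHPR20}
M.~Bonamy, O.~Defrain, M.~Heinrich, M.~Pilipczuk, and J.-F.~Raymond.
Enumerating minimal dominating sets in $K_t$-free graphs and variants.
\emph{ACM Transactions on Algorithms}, 16(3), 2020. arXiv:1810.00789.

\bibitem[BDMN20]{BDMN20}
M.~Bonamy, O.~Defrain, P.~Micek, and L.~Nourine.
Enumerating minimal dominating sets in the (in)comparability graphs of bounded dimension posets.
arXiv:2004.07214, 2020.

\bibitem[BGH98]{BGH98}
E.~Boros, V.~Gurvich, and P.~L.~Hammer.
Dual subimplicants of positive Boolean functions.
\emph{Optimization Methods and Software}, 10, 1998.

\bibitem[BTV11]{BTV11}
B.-M.~Bui-Xuan, J.~A.~Telle, and M.~Vatshelle.
Boolean-width of graphs.
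\emph{Theoretical Computer Science}, 412, 2011.

\bibitem[CDG25]{CDG25}
E.~Castelo, O.~Defrain, and G.~C.~M.~Gomes.
Enumerating minimal dominating sets and variants in chordal bipartite graphs.
In \emph{WADS 2025}. arXiv:2502.14611.

\bibitem[CJZ26]{CJZ26}
S.~Chen, T.~Jiang, and Y.~Zhu.
Subexponential-time exact-one hitting set.
arXiv:2611.00994, 2026.

\bibitem[Erd59]{Erd59}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canadian Journal of Mathematics}, 11, 1959.

\bibitem[FK96]{FK96}
M.~L.~Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{Journal of Algorithms}, 21, 1996.

\bibitem[Gy\'a87]{Gya87}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastosowania Matematyki}, 19, 1987.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63, 2001.

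\bibitem[KKW26]{KKW26}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem[KLMN14]{KLMN14}
M.~M.~Kant\'e, V.~Limouzy, A.~Mary, and L.~Nourine.
On the enumeration of minimal dominating sets and related notions.
\emph{SIAM Journal on Discrete Mathematics}, 28, 2014.

\bibitem[Mar24]{Mar24}
A.~Mary.
Enumeration of minimal transversals of hypergraphs of bounded VC-dimension.
arXiv:2407.00694, 2024.

\bibitem[Mar26]{Mar26}
A.~Mary.
Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, October 2026. As cited in~\cite{CJZ26}.

\bibitem[Smo97]{Smo97}
R.~Smolensky.
Well-known bound for the VC-dimension made easy.
\emph{Computational Complexity}, 6, 1997.

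\bibitem[TIAS77]{TIAS77}
S.~Tsukiyama, M.~Ide, H.~Ariyoshi, and I.~Shirakawa.
A new algorithm for generating all the maximal independent sets.
\emph{SIAM Journal on Computing}, 6, 1977.

\end{thebibliography}

\end{document}
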